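# Dynamic DTW: tight hardness from formula satisfiability, and a faster algorithm for small integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann et al. maintain the dynamic time warping (DTW) distance in $\tilde O(n^{3/2})$ time per operation. They proved this optimal under the Negative-$k$-Clique Hypothesis, which was refuted in 2026. We show that improving any point of their update–query trade-off would speed up satisfiability for general Boolean formulas. Even a super-polylogarithmic deterministic improvement would imply $\mathsf{NEXP}\not\subseteq\mathsf{NC}^1$. Our hard curves have integer coordinates of size $O(\sqrt n)$. This range is optimal: for integer distances at most $W$, we give an algorithm with $\tilde O(n^{4/3}W^{1/3})$ time per operation. Finally, we prove an $n^{6/5}$ barrier for curves over five fixed values.

## 1. Introduction

Let $P$ and $Q$ be curves (point sequences) of lengths $n$ and $m$. A *warping path* is a sequence of cells $(i,j)$ from $(1,1)$ to $(n,m)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Cell $(i,j)$ costs $d(P[i],Q[j])$, and $\mathrm{DTW}(P,Q)$ is the minimum total cost of a warping path. On the line, $d(a,b)=|a-b|$. In the dynamic problem, updates insert, delete or substitute a vertex, and queries ask for $\mathrm{DTW}(P,Q)$. We work on the word RAM.

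### Previous results

Bringmann, Fischer, van der Hoog, Kipouridis, Kociumaka and Rotenberg [1] proved the following for $m\le n$ and every $\beta\in[0,\frac12]$.

* There is a data structure with update time $O(nm^\beta\log m)$ and query time $O(nm^{1-\beta}\log m)$.
* Under the Negative-$k$-Clique Hypothesis, no data structure with polynomial preprocessing improves both bounds by a factor $m^{\delta}$. The hard curves lie on the line and have large polynomial coordinates.

To my knowledge, the upper bound is still the best known, even for constant alphabets.

The lower bound is now vacuous, because Alman and Vassilevska Williams [2] refuted the APSP and weighted clique hypotheses. SETH cannot replace them, since preprints of OpenAI and Anthropic solve $k$-SAT in subexponential time for every fixed $k$ (see [3]). The only remaining bound I know of is the linear one inherited from the static problem.

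For comparison, edit distance with integer weights at most $W$ can be maintained in $\tilde O(nW)$ time per update [4, 5].

### New results

*Formula-SAT* is satisfiability for formulas of arbitrary depth, with binary $\wedge,\vee$ gates and literals at the leaves. We write $s$ for the number of leaves and $v\le s$ for the number of variables. The notation $O^*$ hides factors $s^{O(1)}$, and $\tilde O$ hides factors $(\log n)^{O(1)}$.

**Theorem 1.** Fix rationals $c\ge1$, $\beta\in[0,\frac12]$, $\gamma\in(0,1]$, and a nondecreasing function $f$ with $1\le f(m)\le\sqrt m$. Suppose dynamic DTW on the line, with $m=\Theta(n^\gamma)$, can be solved with

$$\text{preprocessing } O(n^c),\qquad \text{substitutions } O\!\left(\frac{nm^\beta}{f(m)}\right),\qquad \text{queries } O\!\left(\frac{nm^{1-\beta}}{f(m)}\right).$$

Then Formula-SAT can be solved in time $O^*(2^v/f(2^{\alpha v}))$ for a constant $\alpha>0$.

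This holds even if the bounds are amortized, all operations are given in advance, $P$ is static and takes four values, and all coordinates are integers of absolute value $O(m^\beta)$.

Two choices of $f$ are of interest.

1. **$f(m)=m^\delta$.** Formula-SAT is then solved in time $O^*(2^{(1-\alpha\delta)v})$. So the whole trade-off of [1] is optimal if formulas of size $2^{o(v)}$ require time $2^{(1-o(1))v}$. Hypotheses of this kind were introduced in [6] as much weaker alternatives to SETH. This case also implies the lower-bound theorem of [1], because a Negative-$k$-Clique instance on $N$ nodes is a formula with $k\lceil\log_2N\rceil$ variables and size $N^{2+o(1)}$.
2. **$f(m)=(\log m)^{\omega(1)}$.** Polynomial-size formulas are then solved in time $2^v/v^{\omega(1)}$. For deterministic algorithms, this implies that $\mathsf{NEXP}$ has no non-uniform $\mathsf{NC}^1$ circuits [7]. So the barrier is tight up to polylogarithmic factors, rather than the subpolynomial factors of [1].

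I know of no extension of the new $k$-SAT algorithms to formulas of arbitrary polynomial size. Theorems 1 and 3 are stated as reductions and hold regardless. Randomized data structures give randomized algorithms, by $O(v)$ independent repetitions.

The second result improves the upper bound of [1] unconditionally when distances are small integers.

**Theorem 2.** Suppose all distances are integers in $[0,W]$, computable in constant time, where $1\le W\le n^{O(1)}$. For $1\le w\le m\le n$, there is a deterministic data structure with preprocessing time $\tilde O(nm)$, amortized update time $\tilde O(n\sqrt{wW})$ and query time $\tilde O(nm/w)$. It supports insertions, deletions and substitutions in both curves.

For $W\le\sqrt m$, taking $w=(m^2/W)^{1/3}$ gives time $\tilde O(n(mW)^{1/3})$ per operation. This is $\tilde O(n^{4/3})$ for constant $W$.

For $W\le m^{\beta-\varepsilon}$, taking $w=m^{\beta+\varepsilon/2}$ improves both bounds of [1] polynomially. Hence the coordinate range $m^\beta$ in Theorem 1 has the optimal exponent for every $\beta$.

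The third result shows that constant alphabets remain superlinearly hard, in contrast to edit distance.

**Theorem 3.** Suppose dynamic DTW for curves of length at most $n$ over $\{0,1,2,3,6\}\subset\mathbb R$ can be solved with polynomial preprocessing and amortized time $O(n^{6/5-\delta})$ per substitution and query, for some $\delta>0$. Then Formula-SAT can be solved in time $O^*(2^{(1-\eta)v})$ for some $\eta>0$.

### Main idea and credit

We let the two end vertices of $Q$ act as a Lagrange multiplier $\lambda$. An optimal path then matches the peaks of $Q$ above $\lambda$ and skips those below it. Two substitutions therefore change the effective lengths of all parts of $Q$ at once. We use this to send a partial assignment to many copies of a formula simultaneously.

Several ingredients have precedents. Separating vertices by zeros follows Kuszmaul [8]. Evaluating formulas by grid paths is in the spirit of [6, 9]. Run lengths also carry information in [10]. Theorem 2 combines the block sweep of [1] with the sparse Monge matrices of [5, 11]. Its new ingredient is Lemma 9.

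## 2. Threshold patterns

Fix an integer $T\ge1$. Put $H=4T$ and $\lambda_t=2(T+1-t)$ for $t=1,\dots,T$, so that $2\le\lambda_t\le H/2$. Below, $\lambda$ always denotes one of these values, and $a^+=\max(a,0)$.

A *text* is a binary string. A *pattern* is a sequence of *tokens*. Each token is either a *probe* or a *wildcard* with a height in $\{1,\dots,H\}$.

A *$\lambda$-expansion* of a pattern keeps all probes and all wildcards higher than $\lambda$, and deletes all wildcards lower than $\lambda$. Each wildcard of height exactly $\lambda$ may be kept or deleted.

The pattern *$\lambda$-matches* a text if some $\lambda$-expansion has the same length as the text, and the text has a 1 at the position of every probe. It *$\lambda$-occurs* in a text if it $\lambda$-matches a substring.

**Lemma 4 (gaps).** Let $0\le l_1\le r_1\le l_2\le\dots\le l_T\le r_T$ be integers. There is a sequence of $r_T$ wildcards whose $\lambda_t$-expansions have exactly the lengths in $[l_t,r_t]$, for every $t$.

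*Proof.* Put $r_0=0$. For each $t$, take $l_t-r_{t-1}$ wildcards of height $\lambda_t+1$ and $r_t-l_t$ wildcards of height $\lambda_t$. Then exactly $l_t$ wildcards are higher than $\lambda_t$, and exactly $r_t-l_t$ have height $\lambda_t$. ∎

**Proposition 5.** Let $F(x,u,z)$ be a formula whose variables are split into three groups. Let $u_1,\dots,u_T$ be all assignments to $u$, and let $R\ge1$. In time $O^*(2^{|x|}+RT)$ one can construct

* a text $S$ of length $O^*(2^{|x|}+RT)$, and
* a pattern with $M=O^*(RT)$ tokens, $O^*(R)$ of which are designated as *switches*.

Every list $Z$ of $R$ assignments to $z$ determines, in time $O^*(R)$, a setting of each switch to a probe or to a wildcard of height $H$. The resulting pattern $\Pi_Z$ begins and ends with a probe. For every $t$:

**(a)** $\Pi_Z$ $\lambda_t$-occurs in $S$ if and only if $F(x,u_t,z)=1$ for some $x$ and some $z\in Z$.

**(b)** All $\lambda_t$-occurrences have the same length $L_t\le M$, which is known and independent of $Z$.

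*Proof.*

**Step 1: encode $x$ by residues.** Let $Y\ge2^v$ be the product of the first $v$ primes. An *atom* is a predicate of an integer $y$ of one of these forms: $y\equiv a\pmod p$, $y\not\equiv a\pmod p$, true, or false. Here $p$ is one of the first $v$ primes. The set $\mathcal G$ of atoms has size $v^{O(1)}$ and is closed under shifts of $y$.

Each bit of $y\bmod Y$ has a polynomial-size formula over atoms, constructible in polynomial time. This is standard Chinese remaindering [12], which we recall. Let $c_p(y)\in[0,Y)$ be congruent to $y$ modulo $p$ and to $0$ modulo the other primes. Each bit of $c_p(y)$ is a disjunction of atoms. Adding these $v$ numbers, and subtracting the correct one of $0,Y,\dots,(v-1)Y$, takes depth $O(\log v)$.

Substitute the lowest $|x|$ of these bits for $x$, and push negations to the leaves. This gives a formula $F'(y,u,z)$ of size $s'=O^*(1)$. Every integer $y$ represents some assignment to $x$, and the integers in $[0,2^{|x|})$ represent all of them.

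**Step 2: draw the formula on a board.** A *board* is a rectangular array whose cells are labelled by atoms or literals. Under a given assignment, a *crossing* chooses a true cell in every column, so that the rows of consecutive choices differ by at most 1.

For each subformula of $F'$, we build a board that has a crossing exactly when the subformula is true. Its first and last columns are false outside row 0.

* A leaf is a single cell.
* For $\wedge$, pad the two boards to the same height with false rows, and concatenate them.
* For $\vee$, repeat the last column of the shorter board until the lengths agree. Stack the boards with one false row between them, and let $h$ be the total height. On each side add $h$ all-true columns, and then an outermost column that is true only in row 0. A crossing can enter either board, but it cannot pass the false row.

The board for $F'$ has height $D<2s'$ and length $O(s'^2)$.

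Next we take the disjunction of $R$ copies, each with its own $z$-variables, keeping the height independent of $R$. Use rows $0,\dots,D+3$. Each copy consists of three consecutive sections:

1. $D+3$ columns that are true except in row $D+2$;
2. the board for $F'$ in rows $2,\dots,D+1$, with rows $1$ and $D+2$ false and rows $0$ and $D+3$ true;
3. $D+3$ columns that are true except in row $1$.

Add a first column that is true only in row 0, and a last column that is true only in row $D+3$.

If some copy can be crossed, so can the whole board: wait in row 0, cross that copy, and finish in row $D+3$. Conversely, a crossing first visits row $D+2$ in section 3 of some copy. Row 1 is false throughout sections 2 and 3 of that copy. So the crossing passed section 2 within rows $2,\dots,D+1$, and hence crossed that copy.

Finally, add all-false rows $-1$ and $D+4$. The board now has $E=D+6$ rows and $A=O^*(R)$ cells. Number the cells $r=1,\dots,A$ column by column, and let $h_r$ be the row of cell $r$.

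**Step 3: the text.** Let $\mathrm{Tab}(y)$ be the concatenation, over $g\in\mathcal G$, of the *slots* $1^E\,g(y)\,1^E$. Its length is $J=|\mathcal G|(2E+1)$. The text $S$ is the concatenation of the *blocks*

$$1^{J+1}\;0\;\mathrm{Tab}(y)\;0\qquad(0\le y<2^{|x|}+AT).$$

Each block has length $K=2J+3=O^*(1)$. The string $1^{J+1}$ occurs only at the starts of blocks. Count positions from 0, and let $o(g)$ be the position of the centre of the slot of $g$ within a block.

**Step 4: the pattern.** For each cell $r$ and each $t$, define an atom $g_{r,t}$ according to the label of the cell.

* If the label is an atom $g$, let $g_{r,t}(y)=g(y-rt)$.
* If it is a $u$-literal, let $g_{r,t}$ be its constant value under $u_t$.
* If it is a $z$-literal, let $g_{r,t}$ be false.

The pattern is

$$(J+1\text{ probes})\ \ \mathrm{gap}_1\ \mathrm{test}_1\ \cdots\ \mathrm{gap}_A\ \mathrm{test}_A .$$

Each test is a probe, except that the tests of $z$-literals are switches. A switch is set to a wildcard of height $H$ if its literal is true under its copy's assignment in $Z$. Otherwise it is set to a probe. No expansion deletes a test.

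To define the gaps, put

$$w_0(t)=J,\qquad w_r(t)=Krt+o(g_{r,t})-h_r,\qquad d_r(t)=w_r(t)-w_{r-1}(t)-1 .$$

At threshold $\lambda_t$, we want $\mathrm{gap}_r$ to have the lengths $d_r(t)+\{-1,0,1\}$ if cell $r$ is the first of its column. Otherwise we want only the length $d_r(t)$.

Since $o(g)-h_r\in[J,2J]$, these lengths lie in $[Kt-J-2,\,Kt+J]$. These ranges are nonnegative, disjoint and increasing in $t$. So Lemma 4 provides each gap with at most $KT+J$ wildcards, and the size and time bounds follow.

**Step 5: correctness.** An occurrence must begin at the start of some block $y$. A choice of gap lengths corresponds to a sequence $e_0=0,e_1,e_2,\dots$ with one term per column and steps in $\{-1,0,1\}$. If cell $r$ lies in column $j$, its test is placed at text position

$$Ky+w_r(t)+e_j=K(y+rt)+o(g_{r,t})+(e_j-h_r).$$

Suppose $e_j$ is a row of the board. Then $|e_j-h_r|<E$, so this position lies in the slot of $g_{r,t}$ in block $y+rt$. The text has a 1 there unless $h_r=e_j$, in which case it has $g_{r,t}(y+rt)$.

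By the definitions of $g_{r,t}$ and of the switches, all tests of column $j$ therefore succeed exactly when the cell in row $e_j$ of column $j$ is true under $(y,u_t,Z)$. In that case $e_j$ is not one of the two false outer rows, so $e_{j+1}$ is again a row of the board.

By induction, every occurrence at block $y$ gives a crossing under $(y,u_t,Z)$. Conversely, every crossing with $0\le y<2^{|x|}$ gives an occurrence, since all the blocks it needs exist. This proves (a).

A crossing ends in row $D+3$, so (b) holds with $L_t=w_A(t)+D+4$. ∎

## 3. Proof of Theorem 1

Let $S[1..L]$ be a text, and let $\Pi$ be a pattern with $M$ tokens, including at least one probe. Put $p_i=H+S[i]$. Let $q_j$ be the height of token $j$ if it is a wildcard, and $H+1$ if it is a probe. Let $N$ denote five consecutive vertices of value $-H$, which we call *pits*. Define

$$P=N,0,p_1,0,N,0,p_2,0,N,\dots,N,0,p_L,0,N,$$

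$$Q=-\lambda,0,q_1,0,q_2,0,\dots,0,q_M,0,-\lambda .$$

We call the vertices $p_i$ and $q_j$ *peaks*. Give every vertex, except the two ends of $Q$, a *target*:

$$a(\text{pit})=H,\qquad a(0)=0,\qquad a(p_i)=p_i-2\lambda,\qquad a(q_j)=q_j-2(q_j-\lambda)^+ .$$

All targets in $P$ are nonnegative. Let $B$ be the sum of all targets minus $10\lambda$.

**Lemma 6.** $\mathrm{DTW}(P,Q)\ge B$, with equality if and only if $\Pi$ $\lambda$-occurs in $S$.

*Proof.* Fix a warping path. Call a cell *outer* if it uses an end of $Q$, a *link* if it pairs two peaks, and *plain* otherwise. We split the cost of each cell into charges to its vertices and a remainder.

* A plain cell with values $b,b'$ has $b'\ge0$, and either $b\le0$ or $b'=0$. So it costs $|b|+|b'|$. Charge each vertex its absolute value. The remainder is 0.
* For a link $(p,q)$, charge $a(p)$ and $a(q)$. The remainder is
$$|p-q|-a(p)-a(q)=2\max(q,\lambda)-2\min(p,q)\ge0 .$$
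It vanishes exactly when $\lambda\le q\le p$.
* For an outer cell, charge the vertex of $P$ its target. The remainder is $-\lambda$ for a pit, $\lambda$ for a zero, and $3\lambda$ for a peak.

The outer remainders of one period $N,0,p_i,0$ sum to zero. The cells of the first vertex of $Q$ cover a prefix of $P$. Their remainders therefore sum to at least $-5\lambda$, with equality if the prefix ends with a complete group $N$. The last vertex of $Q$ is symmetric. So all remainders sum to at least $-10\lambda$.

Next we show that every vertex is charged at least its target. This is clear for pits and zeros. It also holds for a peak $b$ without links, since $b\ge a(b)$.

Suppose a peak $b$ has $k\ge1$ links. The other curve has a zero between any two peaks, so $b$ also has at least $k-1$ plain cells. Its charge is at least

$$k\,a(b)+(k-1)b=a(b)+(k-1)\bigl(a(b)+b\bigr),$$

and $a(b)+b>0$. This proves that the path costs at least $B$.

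Suppose it costs exactly $B$. Then:

* every peak has at most one link;
* every link $(p,q)$ satisfies $\lambda\le q\le p$;
* every unlinked peak $q$ of $Q$ has $a(q)=q$, that is, $q\le\lambda$;
* no unlinked peak $p$ of $P$ has a plain cell, since $p>a(p)$.

A peak of $P$ that lies between two linked peaks has no outer cell, so it is linked too. The links therefore form an order-preserving bijection between a substring of $S$ and a $\lambda$-expansion of $\Pi$. The condition $q\le p$ puts every probe on a 1. This is an occurrence.

Conversely, given an occurrence at $S[i..i']$, build a path as follows.

* Match the first vertex of $Q$ with the prefix of $P$ ending with the group $N$ before $p_i$. Match the last vertex with the suffix starting with the group $N$ after $p_{i'}$.
* Match each kept token with its peak of $P$, using diagonal steps into and out of the link.
* Traverse the deleted tokens while staying at a zero of $P$.
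* Traverse the remaining pits while staying at a zero of $Q$.

Every vertex is charged exactly its target, and the remainders sum to $-10\lambda$. So this path costs $B$. ∎

*Proof of Theorem 1.* We may assume that $v$ is large. Put

$$k=\lfloor v/(2c+2)\rfloor,\qquad T=2^{\lfloor\beta\gamma k\rfloor},\qquad R=2^{\lfloor(1-\beta)\gamma k\rfloor}.$$

Then $T\le R$ and $RT=\Theta(2^{\gamma k})$. Split the variables so that $|x|=k$ and $|u|=\log_2T$. The remaining variables form $z$, and there are at least $\log_2R$ of them.

Apply Proposition 5. Appending zeros to $S$, or wildcards of height 1 to the pattern, does not affect occurrences. We can therefore pad so that the curves of Lemma 6 satisfy

$$n=O^*(2^k),\qquad 2^{\gamma k}\le m\le n,\qquad m=\Theta(n^\gamma).$$

Their coordinates have absolute value at most $4T+1=O(m^\beta)$. The curve $P$ takes only the values $-H,0,H,H+1$.

Partition the assignments to $z$ into $2^v/(2^kRT)$ lists $Z$ of size $R$. For each list, set the switches with $O^*(R)$ substitutions. Then, for each $t=1,\dots,T$, set both ends of $Q$ to $-\lambda_t$, make a query, and compare the answer with the current value of $B$.

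By Proposition 5 and Lemma 6, the formula is satisfiable exactly when some comparison gives equality. The sequence of operations does not depend on the answers.

Each list uses $O^*(R)$ substitutions and $T$ queries. Computing $B$ takes $O(n)$ time, which is within the query bound. Since $m^\beta=O^*(T)$ and $m^{1-\beta}=O^*(R)$, one list takes time $O^*(2^kRT/f(m))$.

All lists together take time $O^*(2^v/f(2^{\gamma k}))$. This dominates the preprocessing time $O^*(2^{ck})\le O^*(2^{v/2})$. The theorem follows with $\alpha=\gamma/(4c+4)$. ∎

## 4. Proof of Theorem 3

We now encode heights by run lengths. In this section, $\langle b\rangle^h$ denotes $h$ copies of the vertex $b$.

For a text $S'[1..L]$, let $P(S')=0,p_1,0,\dots,0,p_L,0$ with $p_i=1+2S'[i]$. For a pattern $\Pi$, let

$$Q(\Pi)=\langle0\rangle^H\,U_1\,\langle0\rangle^H\cdots\langle0\rangle^H\,U_M\,\langle0\rangle^H .$$

Here $U_j=\langle2\rangle^h$ for a wildcard of height $h$, and $U_j=\langle2\rangle^{H-1}3$ for a probe. Changing a switch still takes one substitution.

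Let $\sigma_j$ be the sum of the entries of $U_j$, let $b_j$ be its number of 2s, and put $g_j=\sigma_j-b_j$. Then $g_j=h$ for a wildcard of height $h$, and $g_j=H+2$ for a probe.

**Lemma 7.** We have

$$\mathrm{DTW}(P(S'),Q(\Pi))\ \ge\ \sum_j\sigma_j-\sum_j(g_j-\lambda)^+-\lambda L,$$

with equality if and only if $\Pi$ $\lambda$-matches $S'$.

*Proof.* Given a warping path, keep one cell for each vertex of $Q(\Pi)$. This gives a monotone map from $Q(\Pi)$ to $P(S')$ of no greater cost.

Call token $j$ *used* if some vertex of $U_j$ maps to a peak, and assign to it the last such peak. A used token costs at least $b_j$, and an unused token costs $\sigma_j$. Call a run of zeros *bad* if it maps entirely to peaks. A bad run costs at least $H$.

Let there be $\mu$ used tokens and $\nu$ bad runs. If two consecutive used tokens are assigned the same peak, then a run between them is bad. Hence $\mu\le L+\nu$. The cost is at least

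$$\begin{aligned}\sum_j\sigma_j-\sum_{j\text{ used}}g_j+H\nu
&\ge\sum_j\sigma_j-\sum_j(g_j-\lambda)^+-\lambda\mu+H\nu\\
&\ge\sum_j\sigma_j-\sum_j(g_j-\lambda)^+-\lambda L+(H-\lambda)\nu .\end{aligned}$$

Equality in the lemma forces $\nu=0$ and $\mu=L$. So the assignment is an order-preserving bijection from the used tokens to the peaks. Equality also forces the used tokens to form a $\lambda$-expansion, and each of them to cost exactly $b_j$. The final 3 of every probe therefore lies on a peak of value 3. Thus $\Pi$ $\lambda$-matches $S'$.

Conversely, given a match, map each kept token to its peak and everything else to the zeros in between. This map is monotone and onto, so it is a warping path. It attains the bound. ∎

The next lemma lets us select a substring of the first curve with two substitutions.

**Lemma 8.** Let $P_1,P_2,P_3,Q'$ have values in $[0,3]$, with $P_2$ and $Q'$ nonempty. Let $P=P_1\,6\,P_2\,6\,P_3$ and $Q=\langle6\rangle^C\,Q'\,\langle6\rangle^C$, where $C=2(|P|+|Q'|)$. Then

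$$\mathrm{DTW}(P,Q)=\mathrm{DTW}(P_2,Q')+\sum_{p\text{ in }P_1,P_3}(6-p).$$

*Proof.* For the upper bound, match $P_1\,6$ with the first run of 6s, $P_2$ with $Q'$, and $6\,P_3$ with the second run. This costs less than $3C$.

In an optimal path, each run must therefore meet a 6 of $P$. By monotonicity, $P_1$ and $P_3$ are then matched only with the runs, and they contribute at least the stated sum.

The cells of the path in $P_2\times Q'$ form a possibly empty subpath. Every vertex of $P_2$ or $Q'$ that this subpath misses is matched with a 6. This happens in a separate cell for each such vertex, at cost at least 3.

The subpath extends to a warping path of $P_2$ and $Q'$ using at most one extra cell per missed vertex, and each extra cell costs at most 3. So the cells outside the rows of $P_1$ and $P_3$ cost at least $\mathrm{DTW}(P_2,Q')$. ∎

*Proof of Theorem 3.* Let the preprocessing time be $O(n^c)$ with $c\ge1$, and assume $\delta\le1/5$. Put

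$$k=\lfloor v/(10c+10)\rfloor,\qquad T=2^k,\qquad R=X=2^{3k}.$$

Apply Proposition 5 with $|x|=5k$ and $|u|=k$. Then $|S|=O^*(2^{5k})$ and $M=O^*(2^{4k})$.

Let $\Gamma$ be the gap from Lemma 4 for the intervals $[tX,(t+1)X]$. It has $O(2^{4k})$ wildcards. Pad $S$ on both sides with $(2T+1)X+M+1$ zeros, keeping the original numbering of positions.

For each $t$ and each multiple $a$ of $X$ within the original text, consider the *window* that starts at position $a-tX$ and has length $L_t+(2t+1)X$.

Suppose $\Pi_Z$ $\lambda_t$-occurs at position $a+d$, with $0\le d<X$. Then $\Gamma\,\Pi_Z\,\Gamma$ $\lambda_t$-matches this window, using outer gaps of lengths $tX+d$ and $(t+1)X-d$.

Conversely, a match of any window contains an occurrence of $\Pi_Z$. That occurrence lies in the original text, because $\Pi_Z$ begins and ends with a probe.

We maintain $P(S)$ for the padded text, and $\langle6\rangle^C\,Q(\Gamma\,\Pi_Z\,\Gamma)\,\langle6\rangle^C$ with $C$ as in Lemma 8. Both curves have length $O^*(2^{5k})$.

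To test a window, overwrite the two peaks just outside it by 6, make a query, and restore them. By Lemmas 7 and 8, the answer decides whether the window is $\lambda_t$-matched. The value to compare it with is computable in linear time.

There are $2^{v-9k}$ lists $Z$. Each needs $O^*(2^{3k})$ switch changes and $O(T\lceil|S|/X\rceil)=O^*(2^{3k})$ window tests. The total time is

$$O^*\bigl(2^{5ck}+2^{v-6k}\cdot2^{5k(6/5-\delta)}\bigr)=O^*\bigl(2^{v/2}+2^{v-5\delta k}\bigr).\qquad∎$$

## 5. Proof of Theorem 2

### Tools

The *densities* of a matrix $D$ are the numbers $D_{i,j+1}+D_{i+1,j}-D_{i,j}-D_{i+1,j+1}$. The matrix is *Monge* if all densities are nonnegative. Its *core* is the list of nonzero densities with their positions. Its *condensed form* consists of the core, the first row and the first column.

We use two results from [11].

* Given two Monge matrices in condensed form, the condensed form of their min-plus product can be computed deterministically in time near-linear in the input size.
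* After near-linear preprocessing, a condensed form gives access to any entry in logarithmic time.

Combined with the SMAWK algorithm [13], the second result computes the min-plus product of a vector and an $O(h)\times O(h)$ Monge matrix in time $\tilde O(h)$.

### The graph

Take the grid of cells. Add forward edges into $(i,j)$ from $(i-1,j)$, $(i,j-1)$ and $(i-1,j-1)$, each of weight $d(P[i],Q[j])$. Add the reverse of every horizontal and vertical edge, with a common integer weight $\Lambda>W(n+m)$.

A path from $(i,j)$ to $(i',j')$ needs at least $b=(i-i')^++(j-j')^+$ reverse edges. By the choice of $\Lambda$, a shortest path uses exactly $b$ of them. It is therefore monotone in each coordinate, and it stays in the bounding box of its endpoints. Its length satisfies

$$0\le \mathrm{dist}-\Lambda b\le W(|i-i'|+|j-j'|).\tag{1}$$

In particular, $\mathrm{DTW}(P,Q)=d(P[1],Q[1])+\mathrm{dist}((1,1),(n,m))$.

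In this section, a *block* is a subrectangle of the grid with at least two rows and two columns. For distinct sides $\sigma,\sigma'$ of a block, let $D_{\sigma\sigma'}$ be the matrix of distances from $\sigma$, listed clockwise, to $\sigma'$, listed counterclockwise. This matrix is Monge by the usual planarity argument: paths between interleaved boundary pairs meet, and their tails can be exchanged.

The *summary* of a block consists of these twelve matrices in condensed form.

For edit distance, the reverse edges can have weight $O(W)$, which gives cores of size $O(hW)$ for side length $h$ [5]. For DTW, such cheap reverse edges could change the distance, so we need a different bound.

**Lemma 9.** If a block has side lengths at most $h$, then each of its matrices has a core of size $O(\min\{h^2,\,h\sqrt{hW}\})$.

*Proof.* The bound $O(h^2)$ is trivial, so assume $W\le h$.

Call a contiguous submatrix *separable* if, on it, $b$ is the sum of a function of the row and a function of the column. The densities of a contiguous submatrix telescope to an alternating sum of its four corners. For a separable submatrix, the terms $\Lambda b$ cancel, so by (1) this sum is at most $4hW$. Densities are nonnegative integers. Hence a separable submatrix has at most $4hW$ core elements.

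For adjacent sides, the whole matrix is separable.

For opposite sides, $b$ is a constant plus $(i-i')^+$, where $i$ and $i'$ are the coordinates along the two sides. Put $\ell=\lceil\sqrt{hW}\rceil$. Cover the rows by $O(h/\ell)$ intervals $[a,a']$ with $a'-a\le\ell$, consecutive intervals sharing an endpoint.

For each interval, the columns $i'\le a$ form a separable submatrix, and so do the columns $i'\ge a'$. The remaining square has at most $\ell^2$ densities. The total is

$$O\bigl((h/\ell)(hW+\ell^2)\bigr)=O(h\sqrt{hW}).\qquad∎$$

**Lemma 10.** Suppose two blocks of side lengths $O(h)$ meet exactly in a common side $\tau$. The summary of their union can be computed from their summaries in time $\tilde O(\min\{h^2,h\sqrt{hW}\})$.

*Proof.* Each side of the union is a side of one block, or consists of one side from each block, sharing a vertex. So each matrix of the union is covered by at most four submatrices that overlap in a row or a column.

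If the two sides indexing such a submatrix belong to the same block, the submatrix is already stored. Otherwise every path between them passes through $\tau$. The submatrix is then the min-plus product of $D_{\sigma\tau}$ from one block and $D_{\tau\sigma'}$ from the other. The orders on $\tau$ agree, because counterclockwise in one block is clockwise in the other.

Every contiguous $2\times2$ submatrix lies in one of these parts. So the core, first row and first column can be assembled from those of the parts. Lemma 9 and [11] give the time bound. ∎

### The data structure

We rebuild after every $\lfloor m/2\rfloor$ updates, resetting the parameters and taking $\Lambda=10W(n+m)$. If $m<20$, we simply recompute the distance in $O(n)$ time. Otherwise, let $\ell^*$ be the largest integer with $8^{\ell^*}\le\min(w,m/20)$. Then $8^{\ell^*}=\Theta(w)$.

**Hierarchy.** Partition each curve into nested *pieces*. The pieces of level 0 are its edges, that is, its pairs of consecutive vertices. For $1\le\ell\le\ell^*$, a piece of level $\ell$ is a union of consecutive pieces of level $\ell-1$, and has between $8^\ell$ and $4\cdot8^\ell$ edges. Greedy grouping produces such a partition, and every piece has at most 32 children.

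Each pair of same-level pieces, one from each curve, defines a block. We store its summary, which depends only on the two pieces and on $\Lambda$.

Put $h=8^\ell$. A summary of level $\ell$ is obtained from the level below by $O(1)$ applications of Lemma 10. Level $\ell$ has $O(nm/h^2)$ blocks, so building all levels takes time $\tilde O(nm)$. Rebuilding thus adds $\tilde O(n)$ amortized time per update.

**Updates.** An update adds or removes at most one edge and alters $O(1)$ neighbouring edges. We repair the levels from the bottom up.

A piece that is too short is merged with an adjacent sibling, or with either neighbour at the top level. The size bounds ensure that one exists.

A piece that is now too long has at most $5\cdot8^\ell$ edges. We cut it at the child boundary nearest its middle. Its children have at most $8^\ell/2$ edges, so both halves have legal sizes.

Thus $O(1)$ pieces change on each level, and each of them belongs to $O(n/h)$ blocks. Recomputing these blocks takes total time

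$$\sum_{h=1,8,\dots,8^{\ell^*}}\tilde O\Bigl(\frac nh\cdot h\sqrt{hW}\Bigr)=\tilde O(n\sqrt{wW}).$$

**Queries.** Compute the distances from $(1,1)$ along the first row and column by prefix sums. Then sweep the top-level blocks row by row.

A shortest path from $(1,1)$ to a vertex of a block meets the top or left side of that block. So four vector–matrix products give the distances to its bottom and right sides, in time $\tilde O(w)$. There are $O(nm/w^2)$ top-level blocks, so a query takes time $\tilde O(nm/w)$. This proves Theorem 2. ∎

## 6. What remains open

For general distances, Theorem 1 matches the data structure of [1] along the whole trade-off, unless Formula-SAT has faster algorithms. For bounded integer distances, Theorems 2 and 3 place the exponent between $6/5$ (conditionally) and $4/3$. I do not know its exact value.
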